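\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Dom}{\mathcal R}
\newcommand{\Wts}{\mathcal P}
\DeclareMathOperator{\best}{top}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{Truthful sharing and efficiency on a production frontier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When can a group share a technology efficiently if its members' preferences are private? We study strategy-proof allocation of private goods whose total must lie in a compact convex production set. A linear frontier lets everyone spend a fixed budget at technological prices. We prove that no other frontier permits any sharing. With any number of agents and at least two goods, every efficient and strategy-proof rule on the classical domain gives, at each profile, one agent her best feasible bundle and the others nothing. The technology need not be smooth, and the rule need not be continuous or non-bossy. This extends alternate dictatorship from pure exchange to production. It also makes linearity necessary and sufficient for efficiency and truthfulness to be compatible with equal treatment, with absence of envy, or with voluntary participation. The proof turns a single shared allocation into a positive fraction of a grid of profiles with transferable utility, and shows that incentives and budget balance conflict on that fraction.
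\end{abstract}

\section{Introduction}\label{sec:intro}
A group that owns a technology must decide what to produce and who consumes it. When rates of transformation are constant, private information causes no difficulty: each member spends a fixed budget at those rates, and no report moves anyone's prices. On every other frontier efficient prices respond to demand, and a member may gain by misdescribing her own.

For example, a cooperative may grow two crops on land of uneven quality, so that the opportunity cost of each crop rises with its output. It could try to remove the gain from misreporting with nonlinear tariffs, or by using one member's report to redistribute income among the rest. It could also exclude different members at different profiles. We ask whether any such device ever lets two members consume while production and distribution remain efficient.

Truthful reporting must be dominant for every continuous, strictly monotone and strictly convex preference. For arbitrary rules, the answer is known at two extremes. Linear production admits efficient and truthful sharing \citep{ms1999}. In pure exchange, where total supply cannot respond at all, one agent must receive everything, although her identity may vary \citep{momi2020}. To our knowledge, the question has remained open for the convex technologies between these extremes. We settle it for all of them.

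The main finding is that every nonlinear technology behaves like pure exchange (Theorem~\ref{thm:main}). An efficient and strategy-proof rule selects one agent, in a way that no agent can affect her own selection, and operates the technology for her alone. Any departure from linearity has this effect, however small, and it does so at every profile. A single kink excludes sharing even at profiles whose efficient production lies far from the kink.

Linearity is therefore the exact condition for several familiar requirements. Efficiency and strategy-proofness are compatible with equal treatment of equals, with absence of envy, or with nonzero guarantees to two agents, if and only if the frontier is linear (Corollary~\ref{cor:linear}). On other frontiers, non-bossiness leaves only a fixed dictator (Corollary~\ref{cor:dictator}).

Production creates two obstacles that exchange does not. First, no feasible bundle need be best for all preferences, so an agent who shares at one report might take everything at another. Second, budgets are locally truthful and efficient on any flat piece of the frontier, and a nonlinear frontier may have flat pieces with a dense set of slopes. We address the first with a differential inequality for an agent's loss relative to sole ownership. We address the second by drawing reports at random, so that prices rarely fall on flat pieces however income is distributed. The contradiction then comes from counting profiles on finite grids, which requires no regularity of the rule.

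\subsection{Related literature}\label{sec:literature}
\citet{hurwicz1972} and \citet{zhou1991} establish the conflict between efficiency and incentives in two-agent exchange. With more agents, \citet{serizawa2002} excludes individual rationality and \citet{sw2003} exclude minimum consumption guarantees. \citet{ko2002} ask whether every efficient and strategy-proof exchange rule is alternately dictatorial. \citet{momi2013,momi2017,momi2020} proves this for three agents, then with at least as many goods as agents, and finally in general. The exchange case of Theorem~\ref{thm:main} is his result. These papers keep total supply fixed. Several of them allow smaller preference domains, such as homothetic ones, which we do not cover.

\citet{ss1981} allow production and obtain local serial dictatorship under differentiability, non-bossiness and further regularity conditions. \citet{ms1999} characterize the efficient and strategy-proof rules for linear technologies. \citet{leroux2004} is the closest result on nonlinearity. In his model agents supply an input to produce a single good with a nonlinear concave technology, and no rule is efficient and strategy-proof once linear preferences are admitted. Our model has arbitrarily many goods and strictly convex preferences. Dictatorship is always available in it, and the problem is to determine what else is.

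With quasilinear utility, efficiency and incentives force Groves transfers \citep{holmstrom1979}, and budget balance then makes a mixed difference of total surplus vanish. This identity underlies the impossibility theorems of \citet{gl1979}, \citet{walker1980} and \citet{hw1990}. We prove an approximate form of it that needs only a positive fraction of profiles. Our test preferences obtain transferable utility from the aggregation condition of \citet{gorman1953}, imposed separately on different ranges of income. Finding boxes inside dense sets is a standard combinatorial device going back to \citet{erdos1964}. The Gronwall step in Appendix~\ref{app:persistence}, which carries a vanishing loss across reports without continuity of the rule, has a counterpart for lotteries on a sphere in \citet{cw2026}.

\section{Model}\label{sec:model}
There are agents $N=\{1,\ldots,n\}$, $n\geq2$, and $L\geq2$ private goods. Write $x\gg0$ if every coordinate of $x$ is positive, and $|x|$ for the $\ell^1$ norm. A set in $\R^L_+$ is comprehensive if, together with $z$, it contains every $z'$ with $0\leq z'\leq z$.

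A \emph{technology} is a compact, convex, comprehensive set $Z\subset\R^L_+$ containing some $z^\circ\gg0$. It lists the total bundles that the group can make available for consumption. An allocation is a list $(x_i)_{i\in N}$ of bundles in $\R^L_+$ with $\sum_ix_i\in Z$. The technology is \emph{linear} if $Z=\{z\geq0:p\cdot z\leq1\}$ for some $p\gg0$. Pure exchange is the nonlinear case $Z=\{z:0\leq z\leq\Omega\}$. Convexity and comprehensiveness give, for $\zeta\geq0$,
\begin{equation}\label{eq:room}
 (1-\alpha)Z+\zeta\subseteq Z
 \qquad\text{whenever }\alpha=|\zeta|/\min_lz^\circ_l\leq1 .
\end{equation}

The \emph{classical domain} $\Dom$ consists of the complete, transitive, continuous, strictly monotone and strictly convex preferences on $\R^L_+$. Each $R_i\in\Dom$ has a unique best bundle $\best(R_i)$ in $Z$.

A rule $\varphi$ assigns an allocation to every profile $R\in\Dom^N$. It is \emph{strategy-proof} if
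\[
 \varphi_i(R)\mathrel{R_i}\varphi_i(R_i',R_{-i})
 \qquad(i\in N,\ R\in\Dom^N,\ R_i'\in\Dom).
\]
It is \emph{efficient} if at no profile some allocation is weakly better for all agents and strictly better for one. We impose nothing else; in particular, $\varphi$ need not be measurable. Let $\zeta_i(R)=\sum_{j\ne i}\varphi_j(R)$ denote the consumption of agents other than $i$.

Following the terminology of \citet{hm2013}, a selection $d:\Dom^N\to N$ is \emph{impartial} if $d(R)=i$ implies $d(R_i',R_{-i})=i$ for every $R_i'$. Constant selections are impartial. So is a selection in which agent 3's report decides between agents 1 and 2.

\section{Efficiency, linearity, and sharing}\label{sec:results}
We begin with the characterization for nonlinear technologies.

\begin{theorem}\label{thm:main}
Let $n\geq2$, $L\geq2$, and let $Z$ be a nonlinear technology. For a rule $\varphi$ on $\Dom^N$, the following are equivalent:
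\begin{enumerate}
\item $\varphi$ is efficient and strategy-proof.
\item There is an impartial selection $d$ such that, at every profile,
\begin{equation}\label{eq:alternate}
 \varphi_i(R)=\begin{cases}\best(R_i),&i=d(R),\\0,&i\ne d(R).\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

Call an allocation \emph{shared} if at least two agents receive nonzero bundles. The substance of the theorem is that shared allocations never occur. Section~\ref{sec:test} constructs the preferences used to show this, and Section~\ref{sec:proof} completes the proof. We first draw the consequences.

\begin{corollary}\label{cor:linear}
Fix a technology $Z$ and a shared allocation $\bar x$. The technology is linear if and only if some efficient and strategy-proof rule has any one of the following properties:
\begin{enumerate}
\item It chooses a shared allocation at some profile.
\item Agents with the same preference are always indifferent between their bundles.
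\item No agent ever prefers another's bundle to her own.
\item Every agent $i$ always weakly prefers her bundle to $\bar x_i$.
\end{enumerate}
\end{corollary}
\begin{proof}
A rule of the form \eqref{eq:alternate} fails all four properties. If $Z$ is linear with prices $p$, fix nonnegative budgets summing to one and give each agent her best affordable bundle. Reports do not affect budget sets, and a Pareto improvement would cost more than one. Equal budgets give the first three properties. Budgets of at least $p\cdot\bar x_i$ give the fourth.
\end{proof}

A rule is \emph{non-bossy} if a change of report that leaves the reporting agent's bundle unchanged leaves the whole allocation unchanged.

\begin{corollary}\label{cor:dictator}
Let $Z$ be nonlinear and let $\varphi$ be efficient and strategy-proof. If $\varphi$ is non-bossy, or if $n=2$, the same agent receives her best bundle at every profile.
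\end{corollary}
\begin{proof}
A change in the selected agent's report leaves her selected. A change in another agent's report leaves that agent with zero, so under either hypothesis it does not change the selection. Hence $d$ is constant.
\end{proof}

The preferences used below have irregular curvature, but the conclusion does not depend on admitting them. Call $\mathcal D\subseteq\Dom$ \emph{dense} if every classical preference has a continuous utility function that is a uniform limit on $Z$ of continuous utility functions for members of $\mathcal D$.

\begin{corollary}\label{cor:dense}
Theorem~\ref{thm:main} holds with $\Dom$ replaced by any dense $\mathcal D$.
\end{corollary}
\begin{proof}
For each preference in $\Dom$ fix an approximating sequence in $\mathcal D$, constant if the preference belongs to $\mathcal D$. Extend an efficient and strategy-proof rule to $\Dom^N$ by taking limits of allocations along one free ultrafilter. The incentive inequalities pass to the limit, and no allocation makes every agent strictly better off than a limit allocation. Any Pareto improvement could be made strict for all, by distributing a small fraction of a strict gainer's bundle. The extension is therefore efficient, and Theorem~\ref{thm:main} applies to it. The proof of the converse in Section~\ref{sec:proof} is valid on every subdomain.
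\end{proof}

\section{Test preferences and transferable utility}\label{sec:test}
From now on $Z$ is nonlinear. We construct a family of classical preferences under which utility is transferable at most income levels. The family depends on $Z$ and $n$, but not on the rule.

\subsection{Two composite goods}\label{subsec:composite}
For positive numbers $\gamma_1,\ldots,\gamma_L$, define
\[
 \Gamma x=\Bigl(\gamma_1x_1,\ \Bigl[\sum_{l\geq2}\gamma_l\sqrt{x_l}\Bigr]^2\Bigr),
 \qquad K=\Gamma Z\subset\R^2_+ .
\]
Both coordinates of $\Gamma$ are continuous, concave and homogeneous of degree one, hence superadditive. Thus $K$ is compact, convex and comprehensive, and every allocation satisfies $\sum_i\Gamma x_i\in K$. Conversely, composite bundles $c_i\geq0$ with $\sum_ic_i=\Gamma z$ are realized by dividing $z_1$ and $(z_2,\ldots,z_L)$ in the corresponding proportions.

Nonlinearity enters the proof only through the next lemma (Appendix~\ref{app:test}).

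\begin{lemma}\label{lem:composite}
After relabeling the goods, one can choose $\gamma\gg0$ and $\pi\in(0,1)$ so that $(1,1)$ is the unique maximizer on $K$ of $m(c)=\pi c^1+(1-\pi)c^2$, where $c=(c^1,c^2)$.
\end{lemma}

We describe a composite bundle by its value $m(c)$ and its imbalance $y(c)=c^1-c^2$. Any pair $(m,y)$ with $|y|\leq m$ describes a nonnegative bundle. Every nonnegative bundle has $|y|\leq m/\pi_0$, where $\pi_0=\min\{\pi,1-\pi\}$.

Fix the constants
\begin{equation}\label{eq:constants}
 \delta_0=\tfrac14(2n)^{-n},\qquad H=\lceil2n/\delta_0\rceil,\qquad
 \lambda_1=\frac{4^{-H}}{4n},\qquad \varepsilon=2^{-n-3}\delta_0\lambda_1 .
\end{equation}
By Lemma~\ref{lem:composite} and compactness, there is $0<\sigma\leq\pi_0/10$ such that
\begin{equation}\label{eq:sigma}
 c\gg0\ \text{ and }\ |y(c)|\leq\varepsilon
 \quad\text{whenever $|q|\leq1$ and $c$ maximizes $m+\sigma qy$ on $K$.}
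\end{equation}
The parameter $q$ is a relative price. Define the convex function $f$ on $\R$ by
\[
 1+\sigma f(q)=\max_{c\in K}\,[m(c)+\sigma q\,y(c)].
\]
Its subdifferential $\partial f(q)$ is the set of imbalances of the maximizers. Hence $\partial f(q)\subseteq[-\varepsilon,\varepsilon]$ for $|q|\leq1$.

\subsection{The test family}\label{subsec:family}
The construction uses two positive sequences, which Proposition~\ref{prop:balance} will fix. The \emph{scales} $s_r$ are integer powers of two with $s_1\leq1$ and $s_{r+1}\leq2^{-r}s_r$. The \emph{levels} $\lambda_j$ start at $\lambda_1$ and satisfy $\lambda_{j+1}\leq4^{-H}\lambda_j$. Put $a_r=r^{-3/2}/6$, so that $\sum_ra_r<1/2$, and let
\begin{equation}\label{eq:psi}
 \psi(q)=-2-\sqrt{1-q^2}+\sum_{r\geq1}a_rs_r^2\cos(q/s_r)\qquad(|q|\leq1).
\end{equation}
On $(-1,1)$ this function is $C^2$, with $\psi''\geq1/2$, and $\psi'$ maps onto $\R$. Its conjugate $\psi^*(b)=\max_{|q|\leq1}[bq-\psi(q)]$ is therefore strictly convex, with the $2$-Lipschitz derivative $(\psi')^{-1}$. Also $-5\leq\psi(q)-tq\leq0$ for $t\in[0,1]$.

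For a taste $t\in[0,1]$ and a weight $\rho\geq0$, define
\begin{equation}\label{eq:v}
 v_{t,\rho}(c)=\min_{|q|\leq1}\bigl\{m(c)+\sigma q\,y(c)+\sigma\rho[\psi(q)-tq]\bigr\}.
\end{equation}
It is nonincreasing in $\rho$, and taking $q=0$ gives $v_{t,\rho}\leq m$. For $\rho>0$ it equals $m-\sigma\rho\,\psi^*(t-y/\rho)$, which is quasilinear in $m$.

With a fixed weight, a poor agent's desired imbalance would not fit in the consumption set. We therefore let the weight fall with utility, in steps. For a \emph{phase} $h\in\{1,\ldots,H\}$, let $\omega_h:\R_+\to\R_+$ be the continuous function with $\omega_h(0)=0$ that rises linearly from $\lambda_{j+1}$ to $\lambda_j$ on each transition interval
\[
 I_{j,h}=[4^h\lambda_j,\ 2\cdot4^h\lambda_j]\qquad(j\geq1),
\]
and is constant between and above these intervals. Then
\begin{equation}\label{eq:stairs}
 \omega_h(u)\leq u/4,\qquad \omega_h(u)=\lambda_1\quad\text{for }u\geq1/(2n).
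\end{equation}
A \emph{test type} is a pair $\theta=(t,h)$. Its utility $u_\theta(x)$ is the solution $u\geq0$ of $u=v_{t,\omega_h(u)}(\Gamma x)$. Appendix~\ref{app:test} verifies the following properties.

\begin{lemma}\label{lem:classical}
The function $u_\theta(x)$ is well defined, is continuous in $(t,x)$, and represents a classical preference. It satisfies
\begin{equation}\label{eq:sandwich}
 \tfrac34m(\Gamma x)\leq u_\theta(x)\leq m(\Gamma x).
\end{equation}
For every $u\geq0$, the numbers $u_\theta(x)-u$ and $v_{t,\omega_h(u)}(\Gamma x)-u$ have the same sign.
\end{lemma}

\subsection{Surplus and budget balance}\label{subsec:surplus}
Let $\rho\in[0,\lambda_1]^N$ have largest coordinate $\lambda_1$, and put $P=\sum_i\rho_i$. For $t\in[0,1]^N$, define the surplus
\begin{equation}\label{eq:W}
 W_\rho(t)=\min_{|q|\leq1}\{f(q)+P\psi(q)-q\,\rho\cdot t\}.
\end{equation}
The minimizer $q_\rho(t)$ is unique, interior and continuous in $(\rho,t)$. It satisfies
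\begin{equation}\label{eq:foc}
 \rho\cdot t-P\psi'(q_\rho(t))\in\partial f(q_\rho(t)),\qquad
 |q_\rho(t)-q_\rho(t')|\leq\frac2P|\rho\cdot(t-t')|.
\end{equation}
Since $\varepsilon\leq P$, the first relation gives $|t_i-\psi'(q_\rho(t))|\leq2$ for every $i$.

Let $\Wts$ be the countable set of such vectors $\rho$ with all coordinates in $\{0,\lambda_1,\lambda_2,\ldots\}$. For $\rho\in\Wts$, write $S$ for its support and $k=|S|$. Both $W_\rho$ and $q_\rho$ depend only on the tastes in $S$. A set $T\subseteq[0,1]^S$ is \emph{$\xi$-balanced} for $\rho$ if there are functions $g_i:T\to\R$, $i\in S$, with
\begin{align}
 \Bigl|\sum_{i\in S}g_i(t)-W_\rho(t)\Bigr|&\leq\xi,\label{eq:sum}\\
 |g_i(t)-g_i(t')|&\leq|t_i-t_i'|^2+\xi|t_i-t_i'|.\label{eq:own}
\end{align}
Here \eqref{eq:sum} holds throughout $T$, and \eqref{eq:own} holds whenever $t,t'\in T$ differ only in coordinate $i$. A budget-balanced Groves mechanism writes surplus as a sum of terms, each independent of one agent's type. Inequality \eqref{eq:own} is what remains of that independence when $T$ has gaps.

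\begin{lemma}\label{lem:balanced}
Let $\varphi$ be efficient and strategy-proof, and let $\rho\in\Wts$ have $k\geq2$. Fix the reports outside $S$ and a phase $h_i$ for each $i\in S$. Let $u_i(t)$ be $i$'s utility when the members of $S$ have the test types $(t_j,h_j)$. Suppose that at every $t\in T$ we have $\omega_{h_i}(u_i(t))=\rho_i$ for all $i\in S$, and total consumption outside $S$ has norm at most $\xi$. If $\xi$ is small enough, $T$ is $C\sqrt\xi$-balanced. The constant $C$ and the threshold for $\xi$ depend only on $\rho$ and the construction.
\end{lemma}
\begin{proof}
Fix $t\in T$ and write $q=q_\rho(t)$, $W=W_\rho(t)$ and $u_i=u_i(t)$. Let $c_i$ be $i$'s composite bundle, so that $u_i=v_{t_i,\rho_i}(c_i)$, and let $q_i$ attain the minimum in \eqref{eq:v}. Since $\psi''\geq1/2$,
\[
 m(c_i)+\sigma q\,y(c_i)+\sigma\rho_i[\psi(q)-t_iq]\geq u_i+\tfrac14\sigma\rho_i(q-q_i)^2 .
\]
Summing over $S$ and using $\sum_{i\in S}c_i\in K$ gives
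\begin{equation}\label{eq:gap}
 \Lambda:=1+\sigma W-\sum_{i\in S}u_i\geq\frac\sigma4\sum_{i\in S}\rho_i(q-q_i)^2\geq0 .
\end{equation}

Efficiency bounds $\Lambda$ from above. By \eqref{eq:foc}, some maximizer $\hat c$ of $m+\sigma qy$ on $K$ has $y(\hat c)=\rho\cdot t-P\psi'(q)$. Define composite bundles $\hat c_i$ by
\[
 \hat y_i=\rho_i[t_i-\psi'(q)],\qquad
 \hat m_i=u_i+\Lambda/k-\sigma q\hat y_i-\sigma\rho_i[\psi(q)-t_iq].
\]
They sum to $\hat c$. At each $\hat c_i$ the minimum in \eqref{eq:v} is attained at $q$, so $v_{t_i,\rho_i}(\hat c_i)=u_i+\Lambda/k$. They are nonnegative, because \eqref{eq:stairs} gives $\hat m_i\geq u_i\geq4\rho_i\geq|\hat y_i|$. By \eqref{eq:room}, the members of $S$ can receive $(1-\alpha)\hat c_i$, with $\alpha=O(\xi)$, while everyone else keeps her bundle. This scaling lowers $v_{t_i,\rho_i}$ by $O(\xi)$. If $\Lambda/k$ exceeded that loss, Lemma~\ref{lem:classical} would give a Pareto improvement. Hence $\Lambda=O(\xi)$, and \eqref{eq:gap} gives $|q_i-q|=O(\sqrt\xi)$.

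Now put
\[
 g_i(t)=\frac{\sigma W_\rho(t)+1/k-u_i(t)}{\sigma(k-1)} .
\]
These functions sum to $W_\rho+O(\xi)$. Let $t'\in T$ differ from $t$ only in coordinate $i$, by $\Delta=t_i'-t_i$. Type $(t_i',h_i)$ does not gain by reporting $(t_i,h_i)$. Lemma~\ref{lem:classical} and the Lipschitz bound on $(\psi^*)'$ therefore give
\[
 u_i(t')\geq v_{t_i',\rho_i}(c_i)\geq u_i(t)-\sigma\rho_i(q_i\Delta+\Delta^2).
\]
Evaluating \eqref{eq:W} at $q$ gives $W_\rho(t')\leq W_\rho(t)-\rho_iq\Delta$. Since $\rho_i\leq1$, we obtain $g_i(t')-g_i(t)\leq\Delta^2+|q_i-q||\Delta|$. Exchanging $t$ and $t'$ completes the proof.
\end{proof}

The next proposition says that balanced sets occupy a vanishing fraction of a fine grid, apart from a small exceptional region. That region accounts for prices at which the frontier is flat or otherwise irregular. Let $\Theta_\nu=\{j2^{-\nu}:0\leq j<2^\nu\}$. The \emph{density} of $T\subseteq\Theta_\nu^S$ is $|T|/|\Theta_\nu|^k$.

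\begin{proposition}\label{prop:balance}
The scales and levels can be chosen, together with Borel sets $B_\rho\subseteq[0,1]^N$ for $\rho\in\Wts$, so that membership in $B_\rho$ depends only on the tastes in $S$ and the following hold.
\begin{enumerate}
\item The set $B=\bigcup_{\rho\in\Wts}B_\rho$ has Lebesgue measure at most $\delta_0/2$.
\item Let $\rho\in\Wts$ have $k\geq2$, and let $G\subseteq[0,1]^S$ be compact and disjoint from the projection of $B_\rho$. Along a sequence $\nu\to\infty$, let $T_\nu\subseteq\Theta_\nu^S$ be $\xi_\nu$-balanced for $\rho$ and lie within distance $\xi_\nu$ of $G$, where $\xi_\nu\to0$. Then the density of $T_\nu$ tends to zero.
\end{enumerate}
\end{proposition}

The proof, in Appendix~\ref{app:balance}, compares two rates. The gaps in a line of $T_\nu$ have total length at most one, so at many scales $s_r$ the gaps of that scale have average total length $O(1/r)$. Inequality \eqref{eq:own} lets $g_i$ change only by the square of a gap, which suggests a slack of order $r^{-2}s_r^2$. The oscillation in \eqref{eq:psi} gives the surplus a mixed difference of the larger order $r^{-3/2}s_r^2$. Its amplitudes are nevertheless summable, which keeps preferences convex. We fix the scales and levels of Proposition~\ref{prop:balance} from now on.

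\section{From one shared allocation to many}\label{sec:proof}
Proposition~\ref{prop:balance} concerns positive fractions of profiles, whereas Theorem~\ref{thm:main} concerns every profile. The link is that a consumer in a shared allocation cannot end the sharing by switching to a test type.

\begin{lemma}\label{lem:persist}
Let $\varphi$ be efficient and strategy-proof. For every $i$, $R_i\in\Dom$ and $\eta>0$, there is $\eta'>0$ with the following property. If $|\varphi_i|\geq\eta$ and $|\zeta_i|\geq\eta$ at a profile $(R_i,R_{-i})$, then $|\varphi_i|\geq\eta'$ and $|\zeta_i|\geq\eta'$ at $(\theta,R_{-i})$ for every test type $\theta$.
\end{lemma}

In exchange this is immediate, since every preference ranks the whole endowment first. With production, the best feasible bundle for $\theta$ may be unattractive to $R_i$. Appendix~\ref{app:persistence} shows that an agent who can nearly obtain that bundle can nearly obtain her best feasible bundle under every preference.

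\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose statement 2 holds. The selected agent cannot do better, and no other agent can cause herself to be selected. An allocation that does not harm the selected agent must give her $\best(R_i)$, and strict monotonicity then leaves nothing for anyone else. Thus statement 1 holds.

Now let $\varphi$ be efficient and strategy-proof. It suffices to show that it never chooses a shared allocation. Efficiency then gives one agent $d(R)$ her best bundle. With any other preference she could still obtain this nonzero bundle, so she remains the sole consumer and $d$ is impartial. Suppose, for a contradiction, that $\varphi(R^0)$ is shared.

\medskip\noindent\textit{Step 1: Random reports.}
For each $\nu$, draw types $\theta_i=(t_i,h_i)$, $i\in N$, independently and uniformly from $\Theta_\nu\times\{1,\ldots,H\}$. For $J\subseteq N$, let the members of $J$ report their drawn types and let every other agent report $R_i^0$. Write $x$ for the resulting allocation and $M_\nu^J$ for the law of $(x,t,h)$. These laws have finite support in one compact metric space. Pass to a subsequence along which $M_\nu^J$ converges weakly to some $M^J$ for every $J$. Under $M^J$, the vector $t$ is uniform on $[0,1]^N$.

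\medskip\noindent\textit{Step 2: A group containing all consumers.}
Let $p_J=M^J(x\text{ is shared})$, so that $p_\varnothing=1$. Fix $i\notin J$ and $\eta>0$, and take $\eta'$ from Lemma~\ref{lem:persist} for $R_i^0$. With $\zeta_i=\sum_{j\ne i}x_j$,
\[
 M_\nu^{J\cup\{i\}}(|x_i|\geq\eta',\ |\zeta_i|\geq\eta')\geq M_\nu^J(|x_i|>\eta,\ |\zeta_i|>\eta).
\]
The left event is closed and the right event is open, so the inequality passes to the limits. Letting $\eta\downarrow0$ gives
\begin{equation}\label{eq:add}
 p_{J\cup\{i\}}\geq M^J(x\text{ is shared and }x_i\ne0).
\end{equation}
Choose $J$ to maximize $(2n)^{|J|}p_J$. Then $p_J\geq(2n)^{-n}=4\delta_0$, and $p_{J\cup\{i\}}\leq p_J/(2n)$ for every $i\notin J$. By \eqref{eq:add},
\begin{equation}\label{eq:inside}
 M^J(x\text{ is shared and }x_i=0\text{ for all }i\notin J)\geq p_J/2\geq2\delta_0 .
\end{equation}

\medskip\noindent\textit{Step 3: Transitions are rare.}
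Enlarge $I_{j,h}$ to the open interval $I'_{j,h}=(0.9\cdot4^h\lambda_j,\ 2.2\cdot4^h\lambda_j)$. Points in two different enlarged intervals differ by a factor of at least $3.6/2.2>4/3$.

Fix $i\in J$ and all draws except $h_i$. Strategy-proofness and \eqref{eq:sandwich} show that $i$'s utilities under any two phases differ by a factor of at most $4/3$. Hence at most one value of $h_i$ places $u_{\theta_i}(x_i)$ in $\bigcup_jI'_{j,h_i}$. This event has $M_\nu^J$-probability at most $1/H$. It is open, so the same bound holds under $M^J$.

Remove these events and the event $t\in B$ from the event in \eqref{eq:inside}. The remainder has $M^J$-probability at least $2\delta_0-n/H-\delta_0/2\geq\delta_0$. On it, put $\rho_i=\omega_{h_i}(u_{\theta_i}(x_i))$ if $x_i\ne0$, and $\rho_i=0$ otherwise. For every consumer, $\omega_{h_i}$ is constant near her utility and $\rho_i$ is one of the levels.

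\medskip\noindent\textit{Step 4: Balanced sets of positive density.}
The pair $(\rho,h)$ takes countably many values. By inner regularity, the remainder contains a compact set $\mathcal G$ on which $(\rho,h)$ is constant and $M^J(\mathcal G)>\delta$, for some $\delta>0$. The support $S$ of $\rho$ lies in $J$ and has at least two members. Let $G$ be the projection of $\mathcal G$ on the tastes in $S$.

Every open neighborhood of $\mathcal G$ has $M_\nu^J$-probability above $\delta$ for large $\nu$. This remains true for neighborhoods whose radii tend to zero slowly enough. For large $\nu$, throughout such a neighborhood, the phases equal $h$ and $\omega_{h_i}(u_{\theta_i}(x_i))=\rho_i$ for $i\in S$. By averaging, fix the phases and the tastes outside $S$ so that the conditional probability still exceeds $\delta$. We obtain sets $T_\nu\subseteq\Theta_\nu^S$ of density above $\delta$ on which the weights equal $\rho$. On these sets, consumption outside $S$ and distance from $G$ tend uniformly to zero.

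Some coordinate of $\rho$ equals $\lambda_1$. Otherwise, by \eqref{eq:stairs}, every member of $S$ has utility below $1/(2n)$ on $T_\nu$. By \eqref{eq:room}, they could instead divide the composite bundle $(1-o(1))(1,1)$ equally while the others keep their bundles. Each would then have utility at least $(3/4-o(1))/n$, contradicting efficiency.

Thus $\rho\in\Wts$. The set $G$ avoids the projection of $B_\rho$, because $t\notin B$ on $\mathcal G$. Lemma~\ref{lem:balanced} makes $T_\nu$ $\xi_\nu$-balanced for some $\xi_\nu\to0$. Its density exceeds $\delta$, which contradicts Proposition~\ref{prop:balance}.
\end{proof}

\section{Conclusion}
Among convex technologies, constant rates of transformation are the only ones under which a group can share output efficiently and truthfully. Flexible supply does not soften the impossibility known for exchange, and neither does the freedom to redistribute discontinuously across profiles. Once the frontier bends anywhere, a designer who wants two agents to consume must relax efficiency or dominant-strategy incentives, or restrict preferences to a domain that is not dense.

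The argument uses convexity of the technology and preferences that are not homothetic. It does not decide the corresponding questions for increasing returns, for homothetic domains, or for lotteries that are efficient only ex post.

\appendix
\section*{Appendix}
Appendix~\ref{app:test} verifies the composite goods and the test preferences. Appendix~\ref{app:balance} chooses the scales and levels and proves Proposition~\ref{prop:balance}. Appendix~\ref{app:persistence} proves Lemma~\ref{lem:persist}.

\section{Composite goods and test preferences}\label{app:test}
\begin{proof}[Proof of Lemma~\ref{lem:composite}]
Let $\bar z_l>0$ be the largest amount of good $l$ in $Z$, and let $\mathbf e_l$ be the $l$th unit vector. If all extreme points of $Z$ belonged to $\{0,\bar z_1\mathbf e_1,\ldots,\bar z_L\mathbf e_L\}$, the technology would be linear. Take another extreme point $z^*$ and relabel so that $z_1^*>0$. Put
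\[
 Z_0=\{z_{-1}:(0,z_{-1})\in Z\},\qquad \alpha=1-z_1^*/\bar z_1\in[0,1).
\]
Then $z^*_{-1}\notin\alpha Z_0$. Otherwise $z^*=(1-\alpha)\bar z_1\mathbf e_1+\alpha(0,z')$ for some $z'\in Z_0$, and extremality would give $z^*=\bar z_1\mathbf e_1$.

The coordinatewise square roots of the points of $\alpha Z_0$ form a compact comprehensive set. It is convex, because squaring is convex and $\alpha Z_0$ is convex and comprehensive. Separate the square root of $z^*_{-1}$ strictly from this set. Comprehensiveness allows us to replace the separating vector by its positive part, and a small perturbation makes it strictly positive. Call it $(\gamma_2,\ldots,\gamma_L)$, and set $\gamma_1=1$.

Let $\bar c$ be the largest second coordinate in $K$. The second coordinate of $\Gamma z^*$ exceeds $\alpha\bar c$. Hence $\Gamma z^*$ lies strictly above the segment joining $(\bar z_1,0)$ and $(0,\bar c)$. For every price direction close to the positive normal of that segment, all maximizers on $K$ therefore lie off the axes. A planar convex set has at most countably many edges, so one such direction has a unique maximizer. Rescaling the two composite goods moves it to $(1,1)$.
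\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:classical}]
Put $c=\Gamma x$. The function $u\mapsto u-v_{t,\omega_h(u)}(c)$ is continuous and increases at rate at least one. At $u=0$ it equals $\sigma|y(c)|-m(c)\leq0$, and at $u=m(c)$ it is nonnegative. This gives existence, uniqueness, the sign statement and the upper bound in \eqref{eq:sandwich}. Joint continuity follows from continuity of $v$ and uniqueness. At the solution, $\sigma\leq\pi_0/10\leq1/20$ and \eqref{eq:stairs} give
\[
 u\geq m(c)-\sigma|y(c)|-5\sigma\omega_h(u)\geq\tfrac9{10}m(c)-\tfrac1{16}u,
\]
which implies the lower bound.

Both coefficients of $m+\sigma qy$ are positive, uniformly over $|q|\leq1$. Thus $v_{t,\rho}$ is strictly increasing in each composite good, and the sign statement makes $u_\theta$ strictly monotone.

For strict convexity, let $x\ne x'$ with $u_\theta(x)\geq u_\theta(x')=u$, and let $x''$ be a proper mixture of them. If $u=0$, then $x''\ne0$ has positive utility. Otherwise put $v=v_{t,\omega_h(u)}$, which has the form $m$ plus a strictly concave function of $y$. We have $v(\Gamma x)\geq v(\Gamma x')=u$. If $\Gamma x\ne\Gamma x'$, then $v$ exceeds $u$ at the corresponding mixture of these composite bundles, and $\Gamma x''$ dominates that mixture. If $\Gamma x=\Gamma x'$, then $x_{-1}\ne x'_{-1}$, and strict concavity of the square root makes the second coordinate of $\Gamma x''$ strictly larger. In both cases $v(\Gamma x'')>u$, so $u_\theta(x'')>u$.
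\end{proof}

\section{Surplus at many scales}\label{app:balance}
\begin{proof}[Proof of Proposition~\ref{prop:balance}]
We choose the scales from the technology and then the levels from the scales. The last two steps bound one mixed difference from opposite sides.

\medskip\noindent\textit{Step 1: The scales.}
Since $f$ is convex, at almost every $q$ it has a second-order expansion, with $0\leq f''(q)<\infty$. Convergence almost everywhere implies convergence in measure. We can therefore choose the scales successively, subject to $s_{r+1}\leq2^{-r}s_r$, so that
\begin{equation}\label{eq:taylor}
 \sup_{|\tau|\leq2s_r}\bigl|f(q+\tau)-f(q)-f'(q)\tau-\tfrac12f''(q)\tau^2\bigr|\leq2^{-r}s_r^2
\end{equation}
for all $q\in(-1,1)$ outside a set of measure at most $2^{-r}$. By the Borel--Cantelli lemma, there is a Borel null set $Q\subset(-1,1)$ outside which the expansion exists and \eqref{eq:taylor} holds for all large $r$. This fixes $\psi$. For every $\rho\in[0,\lambda_1]^N$ with largest coordinate $\lambda_1$, define
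\[
 B_\rho=\{t\in[0,1]^N:q_\rho(t)\in Q\}.
\]

\medskip\noindent\textit{Step 2: The levels.}
Let $\mu$ be the distributional second derivative of $f$ on $(-1,1)$, a measure of mass at most $2\varepsilon$. The map sending $b\in\R$ to the minimizer of $f(q)+P\psi(q)-bq$ is the inverse of the subdifferential of $f+P\psi$. It carries Lebesgue measure to $\mu+P\psi''\,dq$. For uniform $t$, the variable $\rho\cdot t$ has density at most $1/\lambda_1$. Hence every Borel set $Q'\subseteq Q$ satisfies
\begin{equation}\label{eq:singular}
 \operatorname{Leb}\{t:q_\rho(t)\in Q'\}\leq\mu(Q')/\lambda_1 .
\end{equation}

We claim that $\operatorname{Leb}(B_{\rho'}\setminus B_\rho)\to0$ as $\rho'\to\rho$. For a compact $Q_0\subseteq Q$,
\[
 B_{\rho'}\setminus B_\rho\subseteq\{q_{\rho'}\in Q\setminus Q_0\}\cup\{q_{\rho'}\in Q_0,\ q_\rho\notin Q_0\}.
\]
By \eqref{eq:singular} and inner regularity of $\mu$, the choice of $Q_0$ makes the first set uniformly small. The indicator of the second tends to zero pointwise, because $Q_0$ is closed and $q_{\rho'}\to q_\rho$. This proves the claim.

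Let $\Wts_j$ be the finite set of vectors in $\Wts$ that use only the first $j$ levels. By \eqref{eq:singular} and \eqref{eq:constants}, the union of $B_\rho$ over $\Wts_1$ has measure at most $2^{n+1}\varepsilon/\lambda_1=\delta_0/4$. Suppose the union over $\Wts_j$ has measure below $\delta_0/2$. As $\lambda_{j+1}\downarrow0$, each of the finitely many vectors in $\Wts_{j+1}$ tends to a vector in $\Wts_j$. By the claim, a small enough $\lambda_{j+1}\leq4^{-H}\lambda_j$ keeps the union over $\Wts_{j+1}$ below $\delta_0/2$. Induction proves statement 1.

\medskip\noindent\textit{Step 3: Mixed differences are usually large.}
Fix $\rho\in\Wts$ with $k\geq2$, and regard $W=W_\rho$ as a function on $[0,1]^S$. For two points $t,t'$, the \emph{box} $\prod_{i\in S}\{t_i,t_i'\}$ has mixed difference
\[
 \square W(t,t')=\sum_{A\subseteq S}(-1)^{k-|A|}W(t'_A,t_{S\setminus A}).
\]
Fix $t\in[0,1)^S$ with $q_0=q_\rho(t)\notin Q$. Let $t'$ be uniform in the half-open dyadic cube of side $s_r$ containing $t$. We show that
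\begin{equation}\label{eq:signal}
 \Pr\bigl(|\square W(t,t')|\leq k2^kr^{-7/4}s_r^2\bigr)\longrightarrow0\qquad(r\to\infty).
\end{equation}
Constants in this step may depend on $t$ and $\rho$.

Write $s=s_r$, $a=a_r$, $\vartheta=q_0/s$ and $\Psi=f+P\psi$. Since $f$ is differentiable at $q_0$, \eqref{eq:foc} gives $\Psi'(q_0)=\rho\cdot t$. Split \eqref{eq:psi} as $\psi(q)=\psi_{<r}(q)+as^2\cos(q/s)+\psi_{>r}(q)$, where $\psi_{>r}$ contains the terms of the series with index above $r$. Near $q_0$, the third derivative of $\psi_{<r}$ is $O(1/s_{r-1})$. Moreover $|\psi_{>r}|\leq s_{r+1}^2$ and $|\psi'_{>r}|\leq s_{r+1}$. Together with \eqref{eq:taylor}, these bounds give, uniformly over $|\tau|\leq2$,
\begin{equation}\label{eq:F}
 F(\tau):=\frac{\Psi(q_0+s\tau)-\Psi(q_0)-s\tau\Psi'(q_0)}{s^2}
 =\frac\kappa2\tau^2+Pa\,\chi(\tau)+O(2^{-r}).
\end{equation}
Here $\chi(\tau)=\cos(\vartheta+\tau)-\cos\vartheta+\tau\sin\vartheta$, and $\kappa=f''(q_0)+P\psi''_{<r}(q_0)$ is at least $P/2$ and bounded in $r$.

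Let $t+se\in[0,1]^S$ with $e\in[-1,1]^S$, and put $\beta=\rho\cdot e$. By \eqref{eq:foc}, the minimizer in \eqref{eq:W} moves by at most $2s$, so
\[
 W(t+se)=W(t)-sq_0\beta+s^2\min_{|\tau|\leq2}[F(\tau)-\beta\tau].
\]
Now $|\beta/\kappa|\leq2$ and $\chi$ is $2$-Lipschitz. Moving $\tau$ away from $\beta/\kappa$ costs $\kappa(\tau-\beta/\kappa)^2/2$ in the quadratic part and saves at most $2Pa|\tau-\beta/\kappa|$ in the oscillating part. The net saving is $O(a^2)$. Consequently, uniformly in $e$,
\[
 \min_{|\tau|\leq2}[F(\tau)-\beta\tau]=-\frac{\beta^2}{2\kappa}+Pa\,\chi(\beta/\kappa)+o(a).
\]

Take $e=(t'-t)/s$, which has density at most one on $[-1,1]^S$. The mixed difference removes polynomials of degree below $k$. Hence
\begin{equation}\label{eq:mixed}
 \frac{\square W(t,t')}{s^2}=-\frac{\mathbf 1_{\{k=2\}}}{\kappa}\prod_{i\in S}\rho_ie_i+Pa\,\Xi(e)+o(a),
\end{equation}
where
\[
 \Xi(e)=\cos\Bigl(\vartheta+\frac{k\pi}2+\frac{\rho\cdot e}{2\kappa}\Bigr)\prod_{i\in S}2\sin\frac{\rho_ie_i}{2\kappa}
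\]
and, in this formula, $\pi$ is the circle constant. Note that $r^{-7/4}=o(a)$. If $k=2$, the event in \eqref{eq:signal} forces $\prod_i|e_i|=O(a)$, which has vanishing probability. If $k\geq3$, it forces $|\Xi(e)|=o(1)$. Every subsequence of $r$ has a further subsequence along which $\kappa$, $\cos\vartheta$ and $\sin\vartheta$ converge. Along it, $\Xi$ converges uniformly to a function of the same form, whose zeros in $[-1,1]^S$ lie on finitely many hyperplanes. The probability again vanishes, proving \eqref{eq:signal}.

\medskip\noindent\textit{Step 4: Balance makes many mixed differences small.}
Suppose statement 2 fails. After passing to a subsequence, every $T_\nu$ has density at least some $\delta>0$.

For $i\in S$ and $t_{-i}\in\Theta_\nu^{S\setminus\{i\}}$, a \emph{gap} is an open interval between consecutive points of $\{t_i:(t_i,t_{-i})\in T_\nu\}$. Let $A_{i,r}(t_{-i})$ be the union of the gaps with length in $(s_{r+1},s_r]$. These subsets of $[0,1]$ are disjoint for different $r$. Averaging over uniform $t_{-i}$ gives $\sum_r\sum_i\mathbb E\operatorname{Leb}(A_{i,r})\leq k$. For every $\nu$, each block of indices $[r_0,2r_0)$ thus contains an $r$ with
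\begin{equation}\label{eq:fewgaps}
 \sum_{i\in S}\mathbb E\operatorname{Leb}(A_{i,r})\leq2k/r .
\end{equation}
The blocks are finite, so there are arbitrarily large $r$ for which \eqref{eq:fewgaps} holds for infinitely many $\nu$. Fix such an $r$, large enough that $2^{-r}\leq r^{-7/4}/2$, and consider those $\nu$ with $2^{-\nu}\leq s=s_r$.

Choose a dyadic cube of side $s$ uniformly, and choose $t,t'$ independently and uniformly among its grid points. If $T_\nu$ has relative density $\delta'$ in the cube, one application of the Cauchy--Schwarz inequality in each coordinate shows that the whole box lies in $T_\nu$ with conditional probability at least $(\delta')^{2^k}$. Jensen's inequality over cubes gives unconditional probability at least $\delta^{2^k}$.

The box has $2^{k-1}$ edges in each direction $i$. On each such edge, the other coordinates are uniform on the grid and independent of the $i$th side of the cube. Call the edge \emph{sparse} if its set $A_{i,r}$ meets that side in measure above $r^{-7/8}s$. By \eqref{eq:fewgaps} and Markov's inequality, some edge is sparse with probability at most $k2^kr^{-1/8}$.

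Consider a box in $T_\nu$ with no sparse edge. Between the endpoints of an edge, all gaps have length below $s$. Those longer than $s_{r+1}$ have squared lengths summing to at most $r^{-7/4}s^2$. The others have squared lengths summing to at most $s_{r+1}s\leq2^{-r}s^2$. Summing \eqref{eq:own} over consecutive points shows that $g_i$ changes by at most $\frac32r^{-7/4}s^2+\xi_\nu$ along any edge in direction $i$. The mixed difference of $g_i$ is a signed sum of $2^{k-1}$ such changes. By \eqref{eq:sum}, for large $\nu$,
\[
 |\square W(t,t')|\leq k2^{k-1}\bigl(\tfrac32r^{-7/4}s^2+\xi_\nu\bigr)+2^k\xi_\nu\leq k2^kr^{-7/4}s^2 .
\]

As $\nu\to\infty$, the law of $(t,t')$ converges weakly to the law under which $t$ is uniform on $[0,1)^S$ and $t'$ is uniform in its dyadic cube. For $\eta>0$, the last bound together with $\operatorname{dist}(t,G)\leq\eta$ defines a closed event. Passing to the limit, and then letting $\eta\downarrow0$, gives
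\[
 \Pr\bigl(t\in G,\ |\square W(t,t')|\leq k2^kr^{-7/4}s_r^2\bigr)\geq\delta^{2^k}-k2^kr^{-1/8}
\]
for arbitrarily large $r$. Every $t\in G$ has $q_\rho(t)\notin Q$. By \eqref{eq:signal} and bounded convergence, the left side tends to zero, a contradiction.
\end{proof}

\section{Persistence of sharing}\label{app:persistence}
\begin{proof}[Proof of Lemma~\ref{lem:persist}]
We compare an agent's losses across a smooth auxiliary family of preferences, and then transfer the comparison to the test types and to $R_i$.

\medskip\noindent\textit{Step 1: Regular bundles.}
For $w\gg0$, the function $U_w(x)=\sum_lw_l\sqrt{x_l}$ represents a classical preference. Let $z(w)$ be its maximizer on $Z$. Then $z(w)\gg0$: if a coordinate were zero, moving a fraction $\alpha$ toward $z^\circ$ would gain order $\sqrt\alpha$ and lose only $O(\alpha)$.

Call $z\in Z$ \emph{regular} if $z\gg0$ and $z$ maximizes $p\cdot z$ on $Z$ for some $p\gg0$. Such a bundle equals $z(w)$ for $w_l=p_l\sqrt{z_l}$. We need two facts about regular bundles.

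First, if $x\in Z$ is weakly $R_i$-preferred to every regular bundle, then $x=\best(R_i)$. This is a form of the density theorem of \citet{abb1953}, and it has a short proof. Take $\hat z\in Z$ with $\hat z\gg0$, and let $z^j$ minimize $\sum_l\exp\{-j(z_l-\hat z_l)\}$ on $Z$. The minimum is at most $L$, so $z^j_l\geq\hat z_l-j^{-1}\log L$ for every $l$. For large $j$, the first-order condition makes $z^j$ regular. Monotonicity and continuity give $x\mathrel{R_i}\hat z$, and such bundles $\hat z$ are dense in $Z$.

Second, the best bundle $x$ of a test type $(t,h)$ is regular. Let $u>0$ be its utility. By Lemma~\ref{lem:classical}, $\Gamma x$ maximizes the differentiable concave function $v_{t,\omega_h(u)}$ on $K$. It therefore maximizes $m+\sigma qy$ on $K$ for some $|q|<1$, and \eqref{eq:sigma} gives $\Gamma x\gg0$. Thus $x_1>0$, $x_{-1}\ne0$, and $x$ maximizes a strictly positive combination of the coordinates of $\Gamma$ on $Z$. The same move toward $z^\circ$ shows that $x\gg0$. The gradient of that combination is then a strictly positive supporting price.

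\medskip\noindent\textit{Step 2: A differential inequality for the loss.}
Fix $R_{-i}$. Let $x(w)$ and $\zeta(w)$ be the values of $\varphi_i$ and $\zeta_i$ when $i$ reports $U_w$. Define her loss relative to sole ownership by
\[
 D(w)=U_w(z(w))-U_w(x(w))\geq0 .
\]
Let $w$ range over a compact segment of strictly positive vectors. Positive constants $c,C$ below depend only on this segment and on $Z$, and may change between occurrences. We claim that
\begin{equation}\label{eq:gradient}
 \sum_l\bigl|\sqrt{z_l(w)}-\sqrt{x_l(w)}\bigr|\leq CD(w).
\end{equation}

By compactness and positivity of the maximizers, there is $D_0>0$ such that every bundle in $Z$ with loss at most $D_0$ has all coordinates at least $c$. If $D(w)>D_0$, the claim follows from boundedness of $Z$. Otherwise write $x,z,\zeta$ for the bundles at $w$. Since $x+\zeta\in Z$ and marginal utilities are bounded below on $Z$,
\[
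 D(w)\geq U_w(x+\zeta)-U_w(x)\geq c|\zeta| .
\]
For small $\alpha>0$, agent $i$ could receive the positive bundle $x+\alpha(z-x-\zeta)$ while the others keep theirs. Efficiency gives $\nabla U_w(x)\cdot(z-x-\zeta)\leq0$. Optimality of $z$ gives $\nabla U_w(z)\cdot(x+\zeta-z)\leq0$. Add these inequalities. On the region containing $x$ and $z$, $U_w$ is strongly concave and has a Lipschitz gradient, so
\[
 c|z-x|^2\leq[\nabla U_w(x)-\nabla U_w(z)]\cdot(z-x)
 \leq[\nabla U_w(x)-\nabla U_w(z)]\cdot\zeta\leq C|z-x||\zeta| .
\]
Hence $|z-x|\leq C|\zeta|\leq CD(w)$. The square root is Lipschitz on this region, which proves \eqref{eq:gradient}.

Strategy-proofness gives $U_w(x(w))=\max_{w'}U_w(x(w'))$. Thus both terms of $D$ are convex and Lipschitz in $w$, with subgradients $(\sqrt{z_l(w)})_l$ and $(\sqrt{x_l(w)})_l$. By \eqref{eq:gradient}, the derivative of $D$ along the segment is bounded in absolute value by $CD$ almost everywhere. Gronwall's inequality yields
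\begin{equation}\label{eq:harnack}
 D(w')\leq C_{w,w'}D(w)\qquad(w,w'\gg0),
\end{equation}
with $C_{w,w'}$ independent of $R_{-i}$.

\medskip\noindent\textit{Step 3: The two lower bounds.}
Let $x$ and $x'$ be $i$'s bundles when she reports $R_i$ and a test type $\theta$, respectively. Strategy-proofness and \eqref{eq:sandwich} give
\[
 m(\Gamma x')\geq u_\theta(x')\geq u_\theta(x)\geq\tfrac34m(\Gamma x).
\]
The function $m(\Gamma x)$ is continuous, homogeneous of degree one and positive for $x\ne0$, so it is comparable to $|x|$. This bounds her own consumption from below.

Suppose the bound on the others' consumption fails. Then there are profiles $R_{-i}^\nu$ and test types $\theta^\nu$ with
\begin{equation}\label{eq:failure}
 |\zeta_i(R_i,R_{-i}^\nu)|\geq\eta,\qquad \zeta_i(\theta^\nu,R_{-i}^\nu)\to0 .
\end{equation}
Along a subsequence, $\theta^\nu\to\theta$ and $\varphi_i(\theta^\nu,R_{-i}^\nu)\to x^*$. Efficiency, \eqref{eq:room} and joint continuity of $u_\theta$ make $x^*$ the best bundle of $\theta$. By Step 1, $x^*=z(w)$ for some $w\gg0$.

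Let $D^\nu$ be the loss against $R_{-i}^\nu$. An agent with utility $U_w$ can report $\theta^\nu$, so $D^\nu(w)\to0$. By \eqref{eq:harnack}, $D^\nu(w')\to0$ for every $w'\gg0$. The bundle obtained by reporting $U_{w'}$ therefore tends to $z(w')$.

Let $(x,\zeta)$ be a limit point of $(\varphi_i,\zeta_i)$ at the profiles $(R_i,R_{-i}^\nu)$. Strategy-proofness and continuity of $R_i$ give $x\mathrel{R_i}z(w')$ for every $w'\gg0$. By Step 1, $x=\best(R_i)$. Since $x+\zeta\in Z$, strict monotonicity forces $\zeta=0$. This contradicts \eqref{eq:failure}.
\end{proof}

\end{document}
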